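\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheoremstyle{dashit}{}{}{\itshape}{}{\bfseries}{. ---}{ }{}
\newtheoremstyle{dashrm}{}{}{}{}{\scshape}{. ---}{ }{}
\theoremstyle{dashit}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{dashrm}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1 --- }}{\hfill$\Box$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\s}{\sigma}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf AN ELEMENTARY APPROACH TO}
\centerline{\large\bf FREE INVOLUTIONS IN GENUS 5}

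\vskip 0.8cm
\centerline{\Large\bf Introduction}
\vskip 0.6cm

This note concerns smooth complex curves of genus 5 that carry a
\emph{free} involution, meaning one without fixed points. By the Hurwitz
formula, they are exactly the curves of genus 5 that doubly cover a curve
of genus 3. D'Almeida, Gruson and Perrin \cite{AGP} characterised them
first through the quadrics containing the canonical curve, and then
through certain models in $\p_3$. We give simpler proofs of both
characterisations, using no result of \cite{AGP}.

\medskip

Let $C$ be a curve of genus 5 that is neither hyperelliptic nor trigonal.
By Petri's theorem its canonical model in $\p_4$ is the complete
intersection of three quadrics. The determinant defines a quintic $\Gamma$
in the net that they span. Section 1 proves the first theorem of
\cite{AGP}, whose ``if'' part answered a question of
\cite[pp.~270--274]{ACGH}.

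\begin{theorem}\label{A}
The curve $C$ has a free involution if and only if $\Gamma$ is the union
of a conic and a cubic, irreducible or not.
\end{theorem}

The proof in \cite{AGP} views the cokernel of the net as a theta
characteristic. It uses the fact that $\Gamma$ is nodal, with quadrics of
rank 3 at the nodes, to find the splitting type of a bundle of rank 4 on
the conic, and then brings a symmetric map to block diagonal form. One can
also reach this form through the criterion of Kerner and Vinnikov
\cite{KV}, which rests on Noether's $AF+BG$ theorem and again requires a
local study of the singular points of $\Gamma$.

The proof below needs no sheaves and no information on the singularities
of $\Gamma$ or the ranks of the quadrics. A comparison of degrees of
polynomials shows that the vertices of the quadrics along a smooth conic of
$\Gamma$ run through a line, and the involution is a reflection in that
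line. Two classical devices enter: Kronecker's polynomial kernel vectors,
and the fact that the quadrics on a tangent line of $\Gamma$ pass through
the vertex of the quadric of contact (see \cite[Ch.~VI]{Be} for nets of
quadrics). The link between lines of $\Gamma$ and bielliptic involutions,
and the ``only if'' part, are already in \cite{ACGH}. For the latter we
repeat the argument of Bruin \cite[Lemma~3.3]{Br}.

\medskip

Section 2 treats the second characterisation. A \emph{quadrisecant} of a
space curve is a line meeting it in length at least 4. The \emph{curve of
quadrisecants} is the reduced one-dimensional part of the locus of these
lines. We consider three types of \emph{models} of $C$ in $\p_3$:
\begin{itemize}
\item[(a)] an embedding of degree 8 with infinitely many quadrisecants;
\item[(b)] an embedding of degree 7, together with a line $L$ meeting $C$
in one reduced point, such that $C\cup L$ has infinitely many
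quadrisecants;
\item[(c)] a birational morphism onto a curve of degree 8 that is linked
to a line by two cubic cones and has double points at their two vertices.
\end{itemize}
The \emph{class} of a model is that of a plane section, to which we add
the point $C\cap L$ in type (b). Let $K$ be the canonical class. For a
free involution $\s$, the kernel of the norm map $J(C)\to J(C/\s)$ consists
of the Prym variety $P$ and a second component $P'$. Put
$$\J=K+P',\qquad \J_1=\{K+p-\s p:\ p\in C\},\qquad \J_0=\J\setminus\J_1 .$$

\begin{theorem}\label{B}
Let $C$ be a non-hyperelliptic curve of genus $5$.

{\rm(i)} It has a free involution with indecomposable Prym variety if and
only if it has a model of type {\rm(a)}, and also if and only if it has a
model of type {\rm(b)}.

{\rm(ii)} It has a free involution with decomposable Prym variety if and
only if it has a model of type {\rm(c)}.

{\rm(iii)} More precisely, every model is attached to a free involution
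$\s$ by the constructions of \S\ref{attached}. If $P$ is indecomposable,
the classes of the models attached to $\s$ form $\J_0$ in type {\rm(a)} and
$\J_1$ in type {\rm(b)}. In all these models the curve of quadrisecants is
the same smooth curve $Y$ of genus $2$, and $J(Y)=P$. If $P$ is
decomposable, the classes form $\J_0$, and $P$ is the product of the
elliptic curves defining the cones. In both cases $M\mapsto M-\s M$ makes
$\J$ a principal bundle over $P$ with group $H=P[2]$.
\end{theorem}

This is Theorem 0.2 of \cite{AGP}, with three points of its statement made
precise (Remark \ref{precise}). Riemann--Roch and Mumford's description of
the theta divisor of $P$ take the place of the study of Kummer surfaces
and of the numerical formulas for ruled surfaces. We keep one idea of
\cite{AGP}: in type (a), the involution is given by the eighth point of $C$
in the plane of two concurrent quadrisecants.

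\section{The net of quadrics}

Write $\p_4=\p(V)$ for the space of lines in $V=\C^5$. Let $N$ be the
three-dimensional space of quadratic forms vanishing on $C$. We view its
elements as symmetric matrices, so that $Q(v)=v\tr Qv$. Call a nonzero
vector $v$ a \emph{vertex} if $Qv=0$ for some nonzero $Q\in N$, that is, if
$\dim Nv\le 2$. Since $C$ is a smooth complete intersection, the Jacobian
criterion says:
\begin{equation}\tag{S}
\text{no vertex lies on } C.
\end{equation}

\subsection{The vertices along a line or a conic of $\Gamma$}

Consider a line ($d=1$) or a smooth conic ($d=2$) contained in $\Gamma$. In
a suitable basis $Q_0,Q_1,Q_2$ of $N$, it is parametrised by
$$R(t)=Q_0+tQ_1\qquad\text{or}\qquad R(t)=Q_0+tQ_1+t^2Q_2 .$$
As $\det R(t)=0$, the equation $R(t)v(t)=0$ has a nonzero solution over
$\C(t)$. After clearing denominators and common factors, $v(t)$ is a
polynomial vector that vanishes for no $t\in\C$.

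\begin{lemma}\label{key}
Every such vector $v(t)$ has degree $d-1$.
\end{lemma}

\begin{pf}
Put $q_i(t)=Q_i(v(t))$. We have $v\tr Rv=0$. Differentiating $Rv=0$ and
multiplying by $v\tr$ gives $v\tr R'v=0$. These two equations read
$$(q_0,q_1,q_2)=q_2\cdot(0,0,1)\ \text{ if } d=1,\qquad
  (q_0,q_1,q_2)=q_2\cdot(t^2,-2t,1)\ \text{ if } d=2 .$$
By (S) the $q_i$ have no common root. So $q_2$ is a nonzero constant, and
$\max\deg q_i=2(d-1)$. The leading coefficient of $v$ is killed by $Q_d$,
so by (S) some $Q_i$ does not vanish on it. Hence $\max\deg q_i=2\deg v$.
\end{pf}

\subsection{The involution}\label{inv}

\begin{pf}[Proof of Theorem \ref{A}]
Suppose that $\Gamma$ is the union of a conic and a cubic. We first find a
subspace $U\subset V$ with
$$\dim U=2\qquad\text{and}\qquad \dim NU\le 2,$$
where $NU$ is the span of the vectors $Qu$ for $Q\in N$ and $u\in U$.

If the conic is smooth, Lemma \ref{key} gives $v(t)=a+tb$. The vectors $a$
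and $b$ are independent, as $b\neq0$ and $v$ never vanishes. Expanding
$Rv=0$, we get
$$Q_0a=0,\qquad Q_0b=-Q_1a,\qquad Q_2a=-Q_1b,\qquad Q_2b=0 .$$
So for $U=\langle a,b\rangle$ the space $NU$ is spanned by $Q_1a$ and
$Q_1b$.

If the conic consists of two lines, distinct or not, apply the lemma to the
first. It gives a vector $a$ with $Q_0a=Q_1a=0$, and $Q_2(a)\ne0$ by (S).
Let $V'$ be the orthogonal of $a$ for $Q_2$. The sum $V=\C a\oplus V'$ is
orthogonal for every $Q\in N$, so $\det Q=Q(a)\det(Q|_{V'})$ in an adapted
basis. Since $Q(a)=0$ is an equation of the first line, $\det(Q|_{V'})$
vanishes on the second. For that line we may therefore take $v(t)$ with
values in $V'$, and by the lemma it is a constant $b$. Both $Na$ and $Nb$
have dimension at most 1, so $U=\langle a,b\rangle$ is again as required.

Now let $W=\{w\in V:\ w\tr NU=0\}$, which has dimension at least 3. Every
nonzero vector of $U$ is a vertex, so $\p(U)$ misses $C$. All the forms of
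$N$ vanish on $U\cap W$, so $U\cap W=0$. Thus $V=U\oplus W$, and this sum is
orthogonal for the whole net. The map equal to $-1$ on $U$ and to $1$ on
$W$ therefore preserves $C$. A fixed point on $C$ would be given by a
vector $w\in W$. But then $Nw$ would annihilate the three-dimensional space
$U\oplus\C w$, and $w$ would be a vertex, contrary to (S). We have found a
free involution.

Conversely, let $\s$ be a free involution. As $C/\s$ has genus 3, the space
$V=H^0(K)^\vee$ is the sum of eigenspaces $U$ and $W$ of dimensions 2 and 3.
For $Q\in N$, the form $Q-\s^*Q\in N$ vanishes on $W$. If it were nonzero,
$C\cap\p(W)$ would be defined by two equations in a plane, and $\s$ would
have a fixed point. So every $Q\in N$ is invariant, and
$\det Q=\det(Q|_U)\det(Q|_W)$ is a product of forms of degrees 2 and 3.
\end{pf}

\section{Models in $\p_3$}

From now on $C$ is any non-hyperelliptic curve of genus 5. A class $A$ of
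degree 4 satisfies $h^0(A)=h^0(K-A)\le2$, by Riemann--Roch and Clifford's
theorem.

\subsection{Notation and reminders}

Let $\s$ be a free involution, with quotient $\pi:C\to X$. Then $C$ is not
trigonal \cite[Lemma~3.1]{Br}. Indeed a $g^1_3$ in genus 5 is unique, so it
would contain an invariant divisor, and invariant divisors have even
degree. With $U$ as in \S\ref{inv}, the hyperplanes through $\p(U)$ cut out
$\pi^*|K_X|$. We use the following classical facts (\cite[\S\S3, 6,
7]{Mu}; see also \cite[Ch.~VI, App.~C]{ACGH} and \cite[Theorem~5.1]{Br}).
\begin{itemize}
\item The kernel of $\Nm$ has two components $P$ and $P'$, and
$p-\s p\in P'$ for all $p\in C$.
\item The classes of norm $K_X$ form two translates $P^+$ and $P^-$ of $P$,
on which $h^0$ is respectively even and odd. The curve
$\Xi=\{A\in P^+:\ h^0(A)=2\}$ is a theta divisor of $P$.
\item If $X$ is not hyperelliptic, then $\Xi$ is smooth of genus 2 and
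$P=J(\Xi)$ is indecomposable.
\item If $X$ is hyperelliptic, then $C=E_1\times_{\p_1}E_2$, where the
double covers $E_i\to\p_1$ share out the eight branch points of $X\to\p_1$.
Each has four, since $C$ is not hyperelliptic. Pull-back identifies the
polarised product $J(E_1)\times J(E_2)$ with $P$.
\end{itemize}
As $A\mapsto K-A$ preserves $P^+$, we have for $A\in P^+$
\begin{equation}\label{par}
M\in\J\iff M-A\in P^- .
\end{equation}
Every $M\in\J$ differs from $K$, so $h^0(M)=4$. The class $K+p-\s p$ has
$p$ as a base point.

\subsection{The models attached to an involution}\label{attached}

\begin{proposition}\label{nonhyp}
Suppose that $X$ is not hyperelliptic.

{\rm(i)} Every $M\in\J_0$ defines a model of type {\rm(a)}. For each
$A\in\Xi$, some quadrisecant contains a divisor of class $M-A$.

{\rm(ii)} For $r\in C$, the projections from $r$ of the canonical curve and
of $\p(U)$ form a model of type {\rm(b)} and of class $K-r+\s r$. For general
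$A\in\Xi$, some quadrisecant contains a divisor of class $A-r$.
\end{proposition}

\begin{pf}
(i) If $M\in\J$ is not very ample, Riemann--Roch gives
$M\sim K+p+q-p'-q'$ for some points of $C$. Taking norms, we get
$\pi p+\pi q\sim\pi p'+\pi q'$. This is an equality of divisors, so we may
assume $p'\in\{p,\s p\}$ and $q'\in\{q,\s q\}$. Since $M-K\in P'$, exactly
one of $p-p'$ and $q-q'$ is nonzero, and $M\in\J_1$. Thus every $M\in\J_0$
is very ample. For $A\in\Xi$, the number $h^0(M-A)$ is odd by \eqref{par},
so there is an effective $D\sim M-A$. It lies on a line because
$h^0(M-D)=2$.

(ii) The projection embeds $C$, which is not trigonal. Let $L$ be the image
of $\p(U)$. The planes through $L$ cut the divisors $\pi^*\kappa-r$, where
$\kappa\in|K_X|$ contains $\pi r$. Their common part $C\cap L$ is $\s r$.
For $A\in\Xi$, take a divisor $r+F\in|A|$ through $r$. Then $F$ lies on a
line, because $h^0(K-r-F)=2$. Taking $\kappa=\pi_*(r+F)$ shows that this
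line is coplanar with $L$. It is therefore a quadrisecant of $C\cup L$ as
soon as $\s r\notin F$. Finally $\s r\in F$ forces $\kappa\ge2\pi r$, which
determines $\kappa$ and leaves finitely many $A$.
\end{pf}

\begin{proposition}\label{hyp}
Suppose that $X$ is hyperelliptic. Every $M\in\J_0$ defines a model of type
{\rm(c)}, with cones over $E_1$ and $E_2$. In particular no element of $\J$
is very ample.
\end{proposition}

\begin{pf}
Let $\pi_i:C\to E_i$ be the projections and $\theta$ the class of a fibre
of $(t_0:t_1):C\to\p_1$, so that $K=2\theta$. For $y=(y_1,y_2)$ in
$E_1\times E_2$, put $M_y=\theta+\pi_1^*y_1+\pi_2^*y_2$. If $y$ is a point
$p$ of $C\subset E_1\times E_2$, then $M_y=2\theta+p-\s p$. So
$y\mapsto M_y$ identifies $E_1\times E_2$ with $\J$, and $C$ with $\J_1$.

Let $y\notin C$, and let $e_i$ be a section with divisor $y_i$. Embed $E_i$
as a plane cubic by $(e_it_0:e_it_1:z_i)$, where $z_i$ completes a basis.
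The sections
\begin{equation}\label{cones}
(e_1e_2t_0:e_1e_2t_1:e_2z_1:e_1z_2)
\end{equation}
of $M_y$ have no common zero. The projections of this map from $(0:0:0:1)$
and $(0:0:1:0)$ are $\pi_1$ and $\pi_2$. So it is birational onto a curve of
degree 8 lying on the two cubic cones. The residual intersection is the
line joining the vertices. These are double points, since they pull back to
the divisors $\pi_2^*y_2$ and $\pi_1^*y_1$.
\end{pf}

We now show, type by type, that there are no other models.

\subsection{The case of two cubic cones}

\begin{proposition}\label{convc}
Every model of type {\rm(c)} comes from Proposition \ref{hyp}.
\end{proposition}

\begin{pf}
By B\'ezout the image lies on no quadric, since the cones have no common
component. Projection from a vertex is given by a series of degree 6. It is
therefore a double cover $\pi_i:C\to E_i$ of the cubic defining the cone,
and $E_i$ is smooth because $C$ is not hyperelliptic. The covering
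involutions $\tau_1,\tau_2$ are distinct, as $(\pi_1,\pi_2)$ is birational
onto its image.

The line joining the vertices lies on both cones and gives points
$y_i\in E_i$. Projection from this line is $\pi_i$ followed by projection
from $y_i$. So it has degree 4 and is Galois, with group
$\{1,\tau_1,\tau_2,\tau_1\tau_2\}$. Its ramification has degree 16, and each
$\tau_i$ has 8 fixed points. Hence $\s=\tau_1\tau_2$ is free, $C/\s$ is
hyperelliptic and $C=E_1\times_{\p_1}E_2$. The model is determined by its
two projections, so it is \eqref{cones}, with $y\notin C$ since its degree
is 8.
\end{pf}

\subsection{The case of degree 7}

\begin{proposition}\label{convb}
Every model of type {\rm(b)} comes from Proposition \ref{nonhyp}, and its
curve of quadrisecants is irreducible.
\end{proposition}

\begin{pf}
By Riemann--Roch the embedding is the projection of the canonical curve from
a point $r\in C$. So $r$ lies on no trisecant of the canonical curve, and
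$C$ is not trigonal. In particular $C\subset\p_3$ itself has no
quadrisecant. Let $p=C\cap L$. The line $L$ is the image of a plane
$\Pi\subset\p_4$ that cuts $r+p$ on $C$.

Only finitely many quadrisecants of $C\cup L$ pass through the node $p$.
Indeed such a line lies in the tangent plane at the node, or it would be a
quadrisecant of $C$. Unless it is tangent to a branch, it joins $p$ to
another point of $C$ in that plane.

Let $Y$ be an irreducible curve of quadrisecants. A general $\ell\in Y$
thus meets $L$ away from $p$ and cuts a divisor $F$ of degree 3 on $C$.
These divisors do not move in a linear series, so $Y$ is not rational. The
plane $\Pi_\ell\subset\p_4$ spanned by $r+F$ meets $\Pi$ in a line through
$r$. The conics of $\Pi_\ell$ through $r+F$ form a pencil, so $\Pi_\ell$
lies on a unique quadric $Q_\ell$ of the net. A quadric of $\p_4$
containing a plane is singular; being irreducible, $Q_\ell$ has all its
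vertices in that plane. By (S), a quadric $Q$ of the net contains at most
two planes through $r$, since they lie in its tangent hyperplane $T_rQ$. So
$\ell\mapsto Q_\ell$ maps $Y$ with degree at most 2 onto a component
$\Gamma_0$ of $\Gamma$.

Suppose that $\Gamma_0$ is a line. By Lemma \ref{key} its quadrics have a
common vertex $u$. The line $(ru)$ lies in every $\Pi_\ell$, hence on two
independent quadrics of the net, so it meets $C$ in length 2. All the lines
$\ell$ then pass through one point $s\neq p$ of $C$, and lie in the plane
spanned by $s$ and $L$. This is absurd, as a plane meets $C$ in a finite
set.

Now restrict the net to $\Pi$. The general conic so obtained is smooth. Away
from $r$ and $p$ this is Bertini's theorem, and at each of these points the
tangent hyperplanes of the quadrics have only a line in common. The
quadrics with singular restriction therefore form a cubic curve in the net.
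This cubic contains $\Gamma_0$, and also the line of quadrics containing the
chord spanned by $r+p$. So $\Gamma_0$ is a smooth conic, independent of
$Y$. As $Y$ is not rational, it has degree 2 over $\Gamma_0$, and there is
no room for a second curve of quadrisecants.

By \S\ref{inv}, the conic $\Gamma_0$ gives a free involution $\s$, for which
$\p(U)$ is swept out by vertices of the quadrics of $\Gamma_0$. A general
$Q\in\Gamma_0$ has $\Pi\not\subset T_rQ$, because $\Gamma_0$ spans the net.
Both planes of $Q$ through $r$ then contain the line $\Pi\cap T_rQ$. This
line is their intersection, so it contains the vertices of $Q$. Hence $\Pi$
is spanned by $r$ and $\p(U)$. Finally $\Pi\cap C$ has length 2, so
$|K_X-\pi r|$ has no base point and $X$ is not hyperelliptic.
\end{pf}

\subsection{The case of degree 8}

\begin{proposition}\label{conva}
Every model of type {\rm(a)} comes from Proposition \ref{nonhyp}, and its
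curve of quadrisecants is irreducible.
\end{proposition}

Let $M$ be the class of the model. The curve $C$ lies on no quadric: a
smooth curve of degree 8 and genus 5 on a quadric is of type $(2,6)$ on a
smooth one, hence hyperelliptic. We prove two lemmas before constructing
the involution.

\begin{lemma}\label{prep}
We have $h^0(M)=4$. If $D,D'$ are divisors of degree $4$, each lying on a
line, then $h^0(M-D)=2$, $h^0(D)=1$ and $D+D'\not\sim M$. The curve $C$ is
not trigonal.
\end{lemma}

\begin{pf}
If $h^0(M)\ne4$, then $M=K$, and the model is the projection of the
canonical curve from a point, say $(0:0:0:0:1)$. Two independent quadrics
containing the canonical curve pass through this point. Write them
$x_4l_i+f_i$, with $l_i,f_i\in\C[x_0,\dots,x_3]$. The $l_i$ are independent,
since the model lies on no quadric. Hence $l_1f_2-l_2f_1\neq0$, for
otherwise our two quadrics would be reducible. This form defines an
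irreducible cubic surface containing $C$, and so all its quadrisecants. An
irreducible cubic surface with infinitely many lines is a cone or a
birational projection of the cubic scroll in $\p_4$ (see \cite[\S9.2]{Do}).
On a cone, a general ruling meets $C$ at most $\lfloor8/3\rfloor=2$ times
away from the vertex and at most once at the vertex. The scroll is the image
of $\p_2$ by the conics through a point. On it, $C$ comes from a plane curve
of degree $n\ge5$ with multiplicity $2n-8$ at that point, and meets a
general ruling $8-n\le3$ times. Both cases are impossible, so $h^0(M)=4$.

It follows that $M$ is not the sum of two classes with $h^0\ge2$. Otherwise
the products of their sections would give a $2\times2$ matrix of linear
forms whose determinant is a quadric containing $C$. As $h^0(M-D)=2$, we get
$h^0(D)=1$, and then $D'\not\sim M-D$.

Suppose that $T$ is a $g^1_3$, and put $A=M-D$. By the base-point-free
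pencil trick, either $A-T$ is effective or $h^0(A+T)\ge4$. So $A\sim T+q$
or $A\sim K-T-q$ for a point $q$, and one of these cases occurs for
infinitely many $q$. In the first case $h^0(M-T)\ge2$, which we have just
excluded. In the second, put $G=M-K+T$, of degree 3. It is not effective,
because $M$ is very ample and $h^0(M-G)=h^0(K-T)=3$. So $h^0(K-G)=1$, and
$h^0(G+q)=h^0(K-G-q)$ vanishes for all but finitely many $q$. This
contradicts $G+q\sim D$.
\end{pf}

In particular no line meets $C$ in length 5 or more. We identify each
quadrisecant with the divisor $D$ that it cuts.

\begin{lemma}\label{two}
The curve $Y$ of quadrisecants is irreducible, and exactly two of its
members pass through a general point of $C$. Its general member is a
reduced divisor.
\end{lemma}

\begin{pf}
Let $D_1\neq D_2$ be quadrisecants through any point $p$ of $C$. Their plane
contains $D_1+D_2-p$ and an eighth point $q$, so
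\begin{equation}\label{eighth}
D_1+D_2\sim M+p-q .
\end{equation}
Thus $h^0(D_1-p+q)=2$, and $q$ is a base point of the pencil $|K-D_1+p|$.
This pencil has degree 5, so it has at most one base point. Hence $p$ and
$D_1$ determine $q$, then the class of $D_2$, then $D_2$ itself. So at most
two quadrisecants pass through $p$.

Let $Y_0$ be a component of $Y$, of degree $n$ in the Pl\"ucker embedding.
It is not rational, since $h^0(D)=1$. If a smooth point $\ell$ of $Y_0$ is a
line meeting no other member of $Y_0$, the hyperplane of lines meeting
$\ell$ cuts the divisor $n\ell$ on the normalisation of $Y_0$. In positive
genus, only finitely many points $\ell$ have $n\ell$ in a given class. So a
general member of $Y_0$ meets another one, and they meet on $C$ because
$D+D'\not\sim M$. Thus infinitely many points of $C$, and so its general
point, lie on two members of $Y_0$. It follows that $Y=Y_0$.

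Suppose that the general $D\in Y$ is not reduced. Then, of the two
quadrisecants through a general $p$, one is tangent at $p$ and the other is
not. This gives two nonconstant maps $C\to Y$. Their degrees are the number
of multiple points and the number of simple points of a general $D$. As
$\deg D=4$, the first degree is 1. So $Y$ has geometric genus 5, and the
second degree is 1 too. Then $D=3p+p'$ and every point of $C$ is a flex,
which is absurd.
\end{pf}

\begin{pf}[Proof of Proposition \ref{conva}]
The point $q$ of \eqref{eighth} depends rationally on $p$ and defines a
morphism $\s:C\to C$. The classes $D+D'$ with $D,D'\in Y$ form a closed
set. It contains $M+p-\s p$ for general $p$, hence for all $p$, and it does
not contain $M$. So $\s$ has no fixed point. In particular it is not
constant, and it is an automorphism by the Hurwitz formula.

Let $D\in Y$ be general and $p\in D$. By \eqref{eighth} we have
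$h^0(D+\s p)\ge2$, so $K-D-\s p$ is effective. The unique divisor of
$|K-D|$ therefore contains the four distinct points $\s p$, and
$$D+\s D\sim K .$$
Adding \eqref{eighth} to its image under $\s$ shows that the class
$p-\s^2p\sim2K-M-\s M$ is constant. So $p+\s^2p'\sim p'+\s^2p$ for all
$p,p'$. As $C$ is not hyperelliptic, $\s^2=1$.

Let $\pi:C\to X$ be the quotient. Since $\pi^*\Nm D\sim K$ and $\pi^*$ has
finite kernel, the class $B=\Nm D$ is constant on $Y$. By \eqref{eighth} we
also have $\Nm(M-D)=B$. The pencils $|M-D|$ sweep out a two-dimensional
family of divisors, which $\pi_*$ maps to $|B|$ with finite fibres. So
$\dim|B|\ge2$, that is, $B=K_X$. By Lemma \ref{prep}, $D\in P^-$ and
$M-D\in P^+$, so $M\in\J$ by \eqref{par}. Since $M$ is very ample, it lies
in $\J_0$, and $X$ is not hyperelliptic by Proposition \ref{hyp}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{B}]
Propositions \ref{nonhyp}--\ref{conva} give (i), (ii) and the description
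of the classes and of the cones.

In types (a) and (b), the curve $Y$ of quadrisecants is irreducible. Its
members cut on $C$ divisors $D$ of constant degree 4, respectively $F$ of
constant degree 3. So $D\mapsto M-D$, respectively $F\mapsto r+F$, is a
morphism $Y\to\Pic^4(C)$. It is injective because these divisors have
$h^0=1$, and its image is the smooth curve $\Xi$ by Proposition
\ref{nonhyp}. Hence $Y\simeq\Xi$ and $J(Y)=P$.

Finally let $M=K+\eta$ with $\eta\in P'$. We have
$\eta+\s\eta=\pi^*\Nm\eta=0$, so $M-\s M=2\eta$. Up to translations, the map
$\J\to P$ is therefore multiplication by 2 on $P$, which is a principal
bundle with group $P[2]$.
\end{pf}

\begin{remark}\label{precise}
Theorem \ref{B} differs from the wording of \cite[Theorem~0.2]{AGP} in three
points. First, we assume explicitly that $C$ is not hyperelliptic, as is
done in the proofs there. This excludes the curves of type $(2,6)$ on a
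quadric. Second, $Y$ and $\J$ refer to a chosen involution, because $C$ may
have several: a general net with diagonal blocks of sizes $2,2,1$ gives two.
Third, in the decomposable case the classes of the models fill only $\J_0$.
The curve $\J_1$, whose classes have a base point, must be added to obtain
the whole principal bundle.
\end{remark}

\end{document}
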